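\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ve}{\varepsilon}

\title{A SHORT PROOF OF ANALYTIC STRONG MULTIPLICITY ONE}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Liu and Wang proved that two cuspidal automorphic representations of $\GL_m(\A_K)$ with analytic conductors below $Q$ coincide once they agree at the finite places of norm below $cQ^{2m+\ve}$. This note gives a simpler proof. Deleting one Euler factor makes the Rankin--Selberg $L$-function vanish at $s=0$, after which its first Dirichlet coefficient is the only lower bound needed.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a number field, and consider cuspidal automorphic representations $\pi=\otimes\pi_v$ and $\pi'=\otimes\pi'_v$ of $\GL_m(\A_K)$. As usual, these are taken to be irreducible and unitary, and isomorphic representations are identified. By strong multiplicity one, if $\pi\ne\pi'$ then $\pi_v\not\cong\pi'_v$ at infinitely many finite places $v$. The analytic problem is to bound the norm of the first such place when both analytic conductors are less than $Q$.

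Moreno \cite{Mo} obtained a bound polynomial in $Q$ for $m=2$, and a bound $\exp(O(\log^2Q))$ for larger $m$. Brumley \cite{Br} reached
\[
N(v)\ll Q^{d}
\]
for every $m$, with $d$ depending on $m$. The exponent was lowered to $d=4m+\ve$ by Wang \cite{Wa}, and to $d=2m+\ve$ by Liu and Wang \cite{LW}. See \cite[\S2.2]{HuT} for a more recent account.

Our aim is a simpler proof of the result of \cite{LW}. Write $\mathcal A_M(Q)$ for the set of cuspidal automorphic representations $\pi$ of the groups $\GL_m(\A_K)$, $1\le m\le M$, whose analytic conductor \eqref{cond} satisfies $C(\pi)<Q$.

\medskip
\noindent
{\bf Theorem} (Liu--Wang). {\it For every $\ve>0$ there is a constant $c=c(\ve,M,K)$ with the following property. If $\pi,\pi'\in\mathcal A_M(Q)$, and $\pi_v\cong\pi'_v$ at every finite place $v$ with
\[
N(v)<cQ^{2M+\ve},
\]
then $\pi=\pi'$.}
\medskip

As in \cite{Wa} and \cite{LW}, which follow Landau \cite{La}, we bound a smoothed sum of Rankin--Selberg coefficients by moving a contour far to the left. In those papers the weight vanishes to infinite order at the origin, so that no pole is crossed. The sum must then be bounded below by means of coefficients of large index. This is done by \cite[Lemmas 1 and 2]{Br}, which rest on Cauchy's identity for Schur polynomials and on the prime ideal theorem.

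We take instead a weight equal to $1$ near the origin. The first coefficient then gives a lower bound at once, as is remarked in \cite[\S2]{Br}, but the Mellin transform of the weight has a pole at $s=0$. The point of this note is that the hypothesis of the Theorem supplies a zero to cancel this pole. At an unramified place where $\pi$ and $\pi'$ agree, the local Rankin--Selberg factor has a pole at $s=0$, so deleting that factor produces the zero. No lemma on the size of the coefficients is then required. We also integrate on a line where the quotient of gamma factors has the modulus of a polynomial. This removes Stirling's formula, and the search for a line avoiding the poles, which occupy \cite[\S4]{LW}.

Each of these devices has been used for other purposes. A real zero cancels the pole of a Mellin kernel in Goldfeld's proof of Siegel's theorem \cite{Go}. Poles of local factors are turned into zeros of partial $L$-functions by Luo, Rudnick and Sarnak \cite{LRS}. The exact evaluation of gamma quotients on special lines is classical; see Rademacher \cite{Ra}.

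\section{Preliminaries on Rankin--Selberg $L$-functions}

We fix notation and list the standard facts needed below. Put $l=[K:\mathbb Q]$, $s=\sigma+it$ and $\Gamma_\R(s)=\pi^{-s/2}\Gamma(s/2)$. Let $\pi$ and $\pi'$ be cuspidal automorphic representations of the same group $\GL_m(\A_K)$, and let a tilde denote the contragredient. The Archimedean factors have the form
\[
L(s,\pi_\infty)=\prod_{j=1}^{ml}\Gamma_\R(s+b_\pi(j)),\qquad
L(s,\pi_\infty\times\tilde\pi'_\infty)=\prod_{j=1}^{m^2l}\Gamma_\R(s+b(j)).
\]
Let $q_\pi$ and $q$ be the arithmetic conductors of $\pi$ and $\pi\times\tilde\pi'$, with the contribution of the discriminant of $K$ included. They are positive integers, and $\pi$ is unramified above every rational prime not dividing $q_\pi$. The analytic conductors are
\begin{equation}\label{cond}
C(\pi)=q_\pi\prod_{j=1}^{ml}(1+|b_\pi(j)|),\qquad
C(\pi,\tilde\pi')=q\prod_{j=1}^{m^2l}(1+|b(j)|).
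\end{equation}
By \cite{BH} and \cite[Lemma A.2]{Hu},
\begin{equation}\label{BH}
C(\pi,\tilde\pi')\ll_{m,K}C(\pi)^mC(\pi')^m.
\end{equation}

The finite part $L(s,\pi_f\times\tilde\pi'_f)$ is the product, over the finite places $v$, of the local factors
\begin{equation}\label{local}
L(s,\pi_v\times\tilde\pi'_v)=\prod_{j=1}^{m^2}\bigl(1-\beta_v(j)N(v)^{-s}\bigr)^{-1},
\qquad |\beta_v(j)|\le N(v).
\end{equation}
Each factor depends only on $\pi_v$ and $\pi'_v$. If these are unramified, with Satake parameters $\alpha_j$ and $\alpha'_k$, then the $\beta_v$ are the quotients $\alpha_j/\alpha'_k$; see \cite{JPSS,JS}. At every finite place, ramified or not, $L(s,\pi_v\times\tilde\pi_v)$ is a power series in $N(v)^{-s}$ with non-negative coefficients \cite[Lemma a]{HR}.

Finally, suppose that
\begin{equation}\label{notwist}
\pi'\ne\pi\otimes|\det|^{i\tau}\qquad\text{for all }\tau\in\R.
\end{equation}
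Then $L(s,\pi\times\tilde\pi')=L(s,\pi_\infty\times\tilde\pi'_\infty)L(s,\pi_f\times\tilde\pi'_f)$ is entire of finite order, and its functional equation gives
\begin{equation}\label{FE}
|L(s,\pi\times\tilde\pi')|=q^{\frac12-\sigma}\,|L(1-\bar s,\pi\times\tilde\pi')|;
\end{equation}
see \cite{Sh,MW,GS}. Since $1/\Gamma$ is entire of finite order, so is $L(s,\pi_f\times\tilde\pi'_f)$. These properties of Rankin--Selberg $L$-functions are collected in \cite[\S3]{HaT}.

\section{Proof of the Theorem}

Suppose that $\pi\ne\pi'$ lie in $\mathcal A_M(Q)$, and that $\pi_v\cong\pi'_v$ whenever $N(v)<x$. We must show that $x\ll Q^{2M+\ve}$. Fix an integer $H\ge3$ with $2M/(2H-1)<\ve$. Implied constants in this section depend only on $\ve$, $M$ and $K$.

Let $p$ be the least prime not dividing $q_\pi$, and let $u$ be a place above $p$. Then $\pi_u$ is unramified. The product of the primes below $p$ is at most $q_\pi<Q$, so Chebyshev's estimate gives
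\begin{equation}\label{small}
N(u)\le p^l\ll(\log 2Q)^l.
\end{equation}
We may therefore assume that $x>(3p)^l$. Thus $\pi$ and $\pi'$ agree at all places above $2$, $3$ and $p$, and in particular they belong to the same group $\GL_m(\A_K)$.

If $\pi'=\pi\otimes|\det|^{i\tau}$, then a comparison of central characters gives $N(v)^{im\tau}=1$ for $v\mid2$ and for $v\mid3$. As $\log2/\log3$ is irrational, this forces $\tau=0$, contrary to $\pi\neq\pi'$. Hence \eqref{notwist} holds.

Let $\alpha_1,\dots,\alpha_m$ be the Satake parameters of $\pi_u\cong\pi'_u$. We delete the Euler factor at $u$ by setting
\begin{equation}\label{D}
D(s)=L(s,\pi_f\times\tilde\pi'_f)\prod_{j,k=1}^m\Bigl(1-\frac{\alpha_j}{\alpha_k}N(u)^{-s}\Bigr).
\end{equation}
This function is entire of finite order, and any factor with $j=k$ shows that
\begin{equation}\label{zero}
D(0)=0.
\end{equation}
For $\sigma\ge3$ we have the absolutely convergent expansion
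\[
D(s)=\prod_{v<\infty,\ v\ne u}L(s,\pi_v\times\tilde\pi'_v)=\sum_{n=1}^\infty\frac{a(n)}{n^s}.
\]
Here $a(1)=1$. Moreover $a(n)\ge0$ for $n<x$, because only places with $N(v)<x$ contribute to these coefficients, and at such places the local factor is $L(s,\pi_v\times\tilde\pi_v)$.

Fix a smooth function $w\ge0$ on $[0,\infty)$, equal to $1$ on $[0,\frac12]$ and to $0$ on $[1,\infty)$. For $\sigma>0$ its Mellin transform is
\[
W(s)=\int_0^\infty w(y)y^{s-1}\,dy=-\frac1s\int_{1/2}^1w'(y)y^s\,dy.
\]
The last integral is entire, and by partial integration it decays faster than any power of $|t|$ in vertical strips. By \eqref{zero}, the product $D(s)W(s)$ is entire. Positivity and Mellin inversion give
\begin{equation}\label{lower}
1\le\sum_{n<x}a(n)w\Bigl(\frac nx\Bigr)=\frac1{2\pi i}\int_{3-i\infty}^{3+i\infty}D(s)W(s)x^s\,ds.
\end{equation}

The Lemma in \S4 shows that, on the line $\sigma=\frac12-H$,
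\begin{equation}\label{upper}
D(s)\ll B^H(1+|t|)^{m^2lH},\qquad\text{where } B=N(u)^{2m^2}C(\pi,\tilde\pi').
\end{equation}
Since $D(s)$ is bounded on $\sigma=3$, it grows at most polynomially between the two lines, by the Phragm\'en--Lindel\"of principle. We may thus move the integral in \eqref{lower} to $\sigma=\frac12-H$. No pole is crossed, and \eqref{upper} yields
\[
1\ll B^Hx^{\frac12-H}.
\]
By \eqref{BH}, \eqref{small} and the choice of $H$, it follows that
\[
x\ll B^{1+\frac1{2H-1}}\ll\bigl(Q^{2M}(\log2Q)^{2M^2l}\bigr)^{1+\frac1{2H-1}}\ll Q^{2M+\ve}.
\]
The Theorem holds with any $c$ larger than the resulting implied constant. \qed

\section{An Estimate for $D(s)$}

It remains to verify \eqref{upper}. Let $H\ge3$ be an integer and $s=\frac12-H+it$. On this line $1-\bar s=s+2H$. Hence \eqref{FE} and the recurrence $\Gamma_\R(z+2)=\frac{z}{2\pi}\Gamma_\R(z)$ give the identity
\[
|L(s,\pi_f\times\tilde\pi'_f)|
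=q^H\,|L(s+2H,\pi_f\times\tilde\pi'_f)|\prod_{j=1}^{m^2l}\prod_{k=0}^{H-1}\frac{|s+2k+b(j)|}{2\pi}.
\]
At the finitely many $t$ where a gamma factor has a pole, it holds by continuity. In the double product,
\[
|s+2k+b(j)|\le H+|t|+|b(j)|\le(H+|t|)(1+|b(j)|).
\]
Since $\Re(s+2H)\ge3$, we see from \eqref{local} that $|L(s+2H,\pi_f\times\tilde\pi'_f)|\le\zeta_K(2)^{m^2}$, where $\zeta_K$ is the Dedekind zeta function. Again by \eqref{local}, each of the $m^2$ factors of the product in \eqref{D} has modulus at most $1+N(u)^{H+1/2}\le N(u)^{2H}$. Multiplying these bounds, we arrive at the required estimate.

\medskip
\noindent
{\bf Lemma.} {\it For every integer $H\ge3$ and every real $t$, the function \eqref{D} satisfies
\[
\bigl|D(\tfrac12-H+it)\bigr|\le\zeta_K(2)^{m^2}\bigl(N(u)^{2m^2}C(\pi,\tilde\pi')\bigr)^H(H+|t|)^{m^2lH}.
\]}

\end{document}
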